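# Stability of nonclassical fronts in two-phase flow with dynamic capillarity, and of all monotone diffusive–dispersive shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic capillary pressure produces undercompressive fronts, and Riemann solutions with saturation overshoot are built from them. We prove that these fronts are nonlinearly stable in three settings: all fronts of the van Duijn–Peletier–Pop model, all weak fronts, and large fronts of the full two-phase model when the dynamic coefficient is large. We prove that nonclassical Riemann patterns built on them attract open sets of solutions and are vanishing-capillarity limits. An unstable example shows that some restriction is necessary. For KdV-type dispersion we prove that every monotone noncharacteristic shock profile is spectrally stable, for every flux and amplitude.

## 1. Introduction and results

One-dimensional two-phase flow with dynamic capillarity is governed by

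$$S_t+F(S)_z=\big(h(S)\,(P(S)+\tau S_t)_z\big)_z. \tag{1}$$

Here $S$ is the saturation, $-P$ is the static capillary pressure, and $\tau>0$. We assume that $F,h,P$ are smooth on an open interval $I$, with $F'\ge0$, $h>0$ and $P'>0$.

An *undercompressive front* is a heteroclinic travelling wave $U(ct-z)$ with

$$U'>0,\qquad U(\pm\infty)=S_\pm\in I,\qquad F'(S_\pm)<c=\frac{F(S_+)-F(S_-)}{S_+-S_-}.$$

The corresponding shock violates Oleinik's condition. Such fronts were constructed in [2] for constant $h$ and $P'$, and in [3, 4, 1] for nonlinear coefficients. These papers declare a shock admissible if it has a travelling wave, and then solve the Riemann problem. Their evidence that solutions of (1) approach the resulting patterns is numerical.

**Best previous results.** For (1), Cuesta and Hulshof [5] treated monotone fronts with quadratic flux, where undercompressive fronts do not occur. We know of no stability theorem for an undercompressive front of (1).

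More is known for KdV-type dispersion, whose undercompressive waves were constructed in [6].

- Howard and Zumbrun [7] reduced nonlinear stability to a spectral condition. Dodd [8] verified it for certain undercompressive waves with cubic flux and sufficiently small viscosity. For a quartic flux, see the numerical study [9].
- Classical shocks were treated by Pego [10]. Recent work covers the quadratic flux [11, 12], cubic and quartic fluxes with restricted end states [13], and a classical shock–rarefaction composite for the cubic flux [14].

Call a front *spectrally stable* if the linearization of (1) has no solution $e^{\lambda t}v(ct-z)$ with $0\ne v\in H^2$, $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$. Call $F$ *convex–concave* if $F''\ge0$ to the left of some point and $F''\le0$ to its right.

**Theorem 1.**

**(a)** *If $h$ and $P'$ are constant and $F$ is convex–concave, every undercompressive front is spectrally stable, for every $\tau$.*

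**(b)** *Let $h,P$ be arbitrary, and let $F'(S_o)>0$, $F''(S_o)=0$, $F'''(S_o)<0$. There is $\delta>0$ such that every undercompressive front with $|S_\pm-S_o|<\delta$ is spectrally stable, for every $\tau$.*

**(c)** *Let $I=(0,1)$ and*

$$h=\frac{k_{rw}k_{rn}}{k_{rw}+Mk_{rn}},\qquad F=\frac{k_{rw}}{k_{rw}+Mk_{rn}}+N_gh,$$

*with $M,k_{rw},k_{rn}>0$ and $k_{rw}'>0>k_{rn}'$. Suppose $0\le F\le1$ and $F$ is strictly convex–concave. Let $P$ be arbitrary. For every compact set of pairs $S_-<S_+$ with $F'(S_\pm)<c$, there is $\tau_0$ such that all undercompressive fronts with these end states and $\tau\ge\tau_0$ are spectrally stable.*

**(d)** *There are an increasing convex–concave $F$, a positive $h$ and a linear $P$ for which an undercompressive front has an eigenvalue with positive real part.*

In Scenario A of [1], the plateau value $S_+=\hat S_B(\tau)$ increases to a limit $S^*<1$ as $\tau\to\infty$. Thus (c) covers those fronts, for smooth laws, each $S_-=S_B$ and all large $\tau$. Part (d) shows that travelling-wave admissibility alone does not imply stability.

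A *trailing wave* is a function $B(z,t)$, with limits $S_T$ at $z=-\infty$ and $S_+$ at $z=+\infty$, of one of three kinds.

- **(0)** $B\equiv S_+$. Put $c_1=F'(S_+)$.
- **(R)** $S_T>S_+$, $F''<0$ on $[S_+,S_T]$, and $B$ is the smooth rarefaction solving $B_t+F(B)_z=0$ with $F'(B(z,0))$ affine in $\tanh z$. Put $c_1=F'(S_+)$. The amplitude is unrestricted.
- **(S)** $S_T<S_+$, and $B$ is a travelling wave of (1) with $B_z>0$ and speed $c_1\in(0,c)$. The function $[c_1(S-S_+)-F(S)+F(S_+)]/h(S)$ has positive second derivative on $[S_T,S_+]$.

If $F''(S_+)<0$, waves (S) exist for all $S_T$ slightly below $S_+$ (§4). They give the overshoot plateau. Cases (S) and (R) belong to the classes $\mathcal B$ and $\mathcal C$ of [1].

Fix a smooth nondecreasing $\Theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\bar c=(c+c_1)/2$, put

$$\bar S=U(ct-z)+B-S_+,\qquad S^T(z)=U(cT-z)+\Theta(\bar cT-z)\,(B(z,T)-S_+),$$

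$$\|v\|_X=\|(1+e^{\mu z})v\|_{H^1}+\|zv\|_{L^2}.$$

**Theorem 2.** *Let $U$ be a spectrally stable undercompressive front, let $B$ be a trailing wave, and let $\mu>0$ be small. For each $\delta>0$ and all large $T$ there is $\varepsilon>0$ with the following property. If $\|S(\cdot,T)-S^T\|_X<\varepsilon$, the solution of (1) exists for all $t\ge T$ and satisfies $\|S-\bar S\|_{H^1}\le\delta$. Moreover, for some constants $\ell_0,\ell_1$,*

$$\sup_z\big|S(z,t)-U(ct+\ell_0-z)-B(z-\ell_1,t)+S_+\big|\longrightarrow0\qquad(t\to\infty).$$

*For some $c'<c$, the convergence to the shifted front is exponential in $H^1(c't,\infty)$.*

Case (0) is the asymptotic orbital stability of the front itself. Rescaling gives the following at once.

**Corollary.** *For these solutions, $S^\epsilon(z,t)=S(z/\epsilon,T+t/\epsilon)$ solves*

$$S_t+F(S)_z=\epsilon\big(h(S)(P(S)+\epsilon\tau S_t)_z\big)_z .$$

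*As $\epsilon\to0$, its data converge in $L^1$ to the Riemann data $(S_T,S_-)$, and $S^\epsilon$ converges boundedly almost everywhere to the nonclassical Riemann solution.*

For KdV-type dispersion no condition on the flux is needed.

**Theorem 3.** *Let $f,b_0,b_1,b_2$ be smooth, with $b_i>0$. Let $\bar u(x-ct)$ be a heteroclinic travelling wave of*

$$u_t+f(u)_x=(b_0(u)u_x)_x\pm\big(b_1(u)(b_2(u)u_x)_x\big)_x,$$

*with $\bar u'\ne0$ and $f'(\bar u(\pm\infty))\ne c$. Then the linearization has no nonzero $L^2$ eigenvalue in $\operatorname{Re}\lambda\ge0$, and its Evans function has a simple zero at $0$.*

For $b_1=b_2=1$, this verifies the spectral hypothesis of the nonlinear stability theorem of [7] for every such profile, Lax or undercompressive. It removes both restrictions in [8]. Monotonicity cannot be dropped [15].

**Scope.** We do not treat the hysteresis of [1]. Its undercompressive fronts are pure imbibition waves and coincide with ours, but perturbations can activate hysteresis. Theorem 2 is local and excludes oscillatory trailing fronts. For nonlinear coefficients outside (b) and (c), we give only an explicit sufficient condition, Proposition 3.

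**Method.** We use as unknown the deviation of the solution from the heteroclinic orbit in the phase plane. This is analogous to the use of the Miura transform in [16]. Combining weighted and unweighted estimates follows Pego and Weinstein [17], and the trailing-wave estimates follow [18, 19]. The proof of Theorem 3 is suggested by Pólya's factorization and Gantmacher–Krein oscillation theory.

## 2. A change of unknown

Rescale $z$ by $\sqrt\tau$ and $t$ by $\sqrt\tau/c$. Put $f=F/c$, $k=1/h$, $\Pi=P/(c\sqrt\tau)$ and $a=\Pi'>0$. Then (1) becomes

$$S_t+f(S)_z=\big(u_z/k(S)\big)_z,\qquad u=\Pi(S)+S_t, \tag{2}$$

and the front has speed $1$. Let $\xi=t-z$. In §§2–4 a dot means $d/d\xi$, a prime means $d/dS$, and subscripts $\pm$ denote values at $S_\pm$. The profile solves

$$\ddot U+a\dot U=\psi(U),\qquad \psi=kD,\qquad D(S)=S-S_--f(S)+f_- .$$

Both end states are saddles. Hence $\dot U=\phi(U)$, where $\phi$ extends smoothly, along the invariant manifolds, to a neighbourhood of $[S_-,S_+]$. Put $\kappa=\phi'$ and $d=\kappa+a$. Then

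$$\phi d=\psi,\qquad \dot d+\kappa d=\psi'. \tag{3}$$

At the ends, $\kappa d=k(1-f')\in(0,k]$. Therefore

$$0<\kappa_-<\min(d_-,\sqrt{k_-}),\qquad \max(\kappa_+,-\sqrt{k_+})<d_+<0. \tag{4}$$

Let $\rho=\exp\int_0^\xi a(U)$. Then $\rho\phi\asymp e^{d_\pm\xi}$ as $\xi\to\pm\infty$.

For a solution $S$ of (2), define

$$r=-S_z-\phi(S),\qquad p=S_t-\phi(S),\qquad m=-u_z/k(S)-D(S).$$

All three vanish on every translate of the front. Write $\partial_\xi=-\partial_z$. From (2), $u=\Pi+\phi+p$ and $\phi d=\psi$ we obtain the exact system

$$m_\xi=p-r=S_t+S_z,\qquad p_\xi=km-dr,\qquad r_t=km-\kappa p-ar. \tag{5}$$

The coefficients are evaluated at $S$, and $r_t$ is taken at fixed $z$.

Linearizing gives the eigenvalue problem, with coefficients evaluated at $U$:

$$\dot m=p-r,\qquad \dot p=km-dr,\qquad \dot r=km-\kappa p-(a+\lambda)r. \tag{6}$$

Write $s=p-r$, so that $\dot s-\kappa s=\lambda r$. For $\lambda\ne0$, eigenfunctions $v$ correspond to nonzero $L^2$ solutions of (6) through $s=\lambda v$.

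**Lemma 1.** *Put $\mu_-=\kappa_-$ and $\mu_+=-d_+$. For $\operatorname{Re}\lambda\ge0$, the matrix of (6) at $\pm\infty$ has one eigenvalue with real part at least $\mu_\pm$ and two with real part at most $0$. The latter have negative real part if $\lambda\neq0$.*

*Proof.* The characteristic equation is $\lambda(k-\nu^2)=\nu(\nu-\kappa)(\nu+d)$. For $0\le x=\operatorname{Re}\nu<\mu_\pm$ it reads

$$\lambda=\Lambda(\nu):=-\nu-a+\frac{ak+kf'\nu}{k-\nu^2}.$$

We have $|k-\nu^2|\ge k-x^2>0$, with equality only for real $\nu$. Also

$$\operatorname{Re}\frac{\nu}{k-\nu^2}=\frac{x(k-|\nu|^2)}{|k-\nu^2|^2}\le\frac{x}{k-x^2}.$$

So $\operatorname{Re}\Lambda(\nu)\le\Lambda(x)$, strictly unless $\nu$ is real. The factored form gives $\Lambda(0)=0$ and $\Lambda<0$ on $(0,\mu_\pm)$. Thus the strip contains no root except $\nu=\lambda=0$. To count the roots, let $\lambda\to+\infty$, when they are asymptotic to $\pm\sqrt k$ and $-\lambda$. ∎

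In particular, eigenfunctions with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ decay exponentially. At $-\infty$ they decay at every rate below $\kappa_-$.

## 3. Proof of Theorem 1

In the stability proofs, $(m,p,r)$ is an $L^2$ solution of (6) with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. In quadratic forms, $xy$ stands for $\operatorname{Re}(x\bar y)$ and $x^2$ for $|x|^2$. From (6),

$$\frac{d}{d\xi}(p^2-r^2)=2k\,ms-2a\,rs+2(\operatorname{Re}\lambda)\,r^2. \tag{7}$$

**Lemma 2.** *If $\Psi=\psi/a$ is first concave and then convex as a function of $\Pi$, then $\omega=d/a$ is nonincreasing along the front.*

*Proof.* Let $d\zeta=a\,d\xi$. Then $\Pi_\zeta=\phi$, $\phi_\zeta=(\omega-1)\phi$ and $\phi\omega=\Psi$. Differentiating the last identity gives $\omega_\zeta+\omega^2-\omega=\Psi_\Pi$. Hence

$$(E\omega_\zeta)_\zeta=E\phi\,\Psi_{\Pi\Pi},\qquad E=\exp\int(2\omega-1)\,d\zeta .$$

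Since $\omega_->1$ and $\omega_+<0$, the function $E\omega_\zeta$ tends to $0$ at both ends. It first decreases and then increases, so it is nonpositive. ∎

### Proof of (a)

Rescaling $\xi$ and $m$, we may take $k=1$. By Lemma 2 and (4),

$$\dot d\le0,\qquad -1<d<a+1 .$$

For $b>0$, put $n=m-dp$ and

$$Q=p^2-r^2-m^2+\frac ad\Big(m^2-\frac{n^2}{b^2}\Big).$$

Expanded, this is

$$Q=-r^2+\Big(1-\frac{ad}{b^2}\Big)p^2+\frac{2a}{b^2}mp+\Big(\frac{a(b^2-1)}{db^2}-1\Big)m^2 .$$

First differentiate along (6), holding the parameters $b,d$ of the form fixed. Then $\dot n=(1-d^2)s-dn$, and by (7) the derivative of $Q$ is

$$2(\operatorname{Re}\lambda)r^2+2a\Big[s^2+2e\,s\,\frac nb+\frac{n^2}{b^2}\Big],\qquad e=\frac{b^2+d^2-1}{2bd}. \tag{8}$$

Let $b_*=\max(1,a/2)$. Choose $b$ as the following continuous function of $d$:

- Zone I, $d>b_*+1$: take $b=d-1$.
- Zone III, present only if $a>2$, $d<b_*-1$: take $b=d+1$.
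- Zone II, all other $d$: take $b=b_*$.

The singularities at $d=0$ are then removable. In zones I and III we have $e=1$. In the interior of zone II we have $|e|<1$: either $b=1$ and $e=d/2$, or $b>1$ and $|b-d|<1$. So (8) is nonnegative.

If $a\le1$, only zone II occurs, and we put $w=1$. If $a>1$, then $0<b<a$, and we put $w=b/(a-b)$.

We claim that the form $wQ$ is nonincreasing in $d$. In zone II, $w$ is constant and $\partial_dQ\le-ap^2/b^2$. In zone I (upper signs) and zone III (lower signs),

$$wQ=m^2-p^2-\frac b{a-b}\,r^2\mp\frac a{b(a-b)}\,(m\mp p)^2 .$$

This is nonincreasing in $b$, because $b\ge a/2$ in zone I and $b\le a/2$ in zone III. The claim follows.

Since $\dot d\le0$, the locally Lipschitz function $\xi\mapsto wQ$ is nondecreasing. It tends to $0$ at both ends, so it is constant.

As $d$ runs from $d_->a$ to $d_+<0$, it passes $a/2$, which is interior to zone II. So $\dot d<0$ at some interior point of that zone. There we must have $p=s=n=0$, and hence $m=p=r=0$. The solution is trivial. ∎

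### A criterion for nonlinear coefficients

Regard $\rho$ as a function of $S\in(S_-,S_+)$. Put

$$\chi=S_+-S,\qquad K=\int_{S_-}^S\rho k\,dS,\qquad H=K-\rho\psi,\qquad G=k\,(f_+-f)=\psi+k\chi .$$

By (3), $H'=\rho\,(k-\psi'-ad)$.

**Proposition 3.** *Suppose that $k-\psi'-ad>0$ on $[S_-,S_+]$ and that*

$$R=\frac{K+\chi K'}{HK^2}=\frac1{K^2}+\frac{\rho G}{HK^2}$$

*is nonincreasing. Then the front is spectrally stable.*

*Proof.* Put

$$\beta=\frac\phi\chi,\qquad \vartheta=\frac{\dot K}K,\qquad \sigma=\beta+\vartheta,\qquad W=\frac{\rho\chi}K,\qquad n=m-\frac{\rho\phi}K\,p .$$

Direct calculation gives

$$\dot W=(a-\sigma)W,\qquad \sigma W=(1+kW)\frac{\rho\phi}{K},\qquad \dot n=\frac HK\,s-\vartheta n .$$

Using (7) and $p^2-r^2=2rs+s^2=2ps-s^2$, we find

$$\frac d{d\xi}\big[W(p^2-r^2)+m^2\big]=2(\operatorname{Re}\lambda)Wr^2+W(a+\sigma)s^2+2(1+kW)\,ns .$$

Since $RKH=1+kW$, we also have

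$$\frac d{d\xi}(RK^2n^2)=\dot RK^2n^2+2(1+kW)\,ns .$$

Thus $Q=W(p^2-r^2)+m^2-RK^2n^2$ satisfies

$$\dot Q=2(\operatorname{Re}\lambda)Wr^2+W(a+\sigma)s^2-\dot RK^2n^2\ \ge\ W(a+\sigma)s^2 .$$

The first hypothesis gives $H\asymp K$, so $RK^2\le C(1+W)$. At $-\infty$ we have $K\asymp\rho\phi$ and $W\asymp e^{-\kappa_-\xi}$. At $+\infty$, $W$ and $\rho\phi/K$ are bounded. By Lemma 1, $Q\to0$ at both ends. Hence $s\equiv0$, and the solution is trivial. ∎

At the extrema of $d$ on $[S_-,S_+]$ we have $\dot d=0$, so (3) gives

$$|d|\le\max a+\max|\psi'|^{1/2}. \tag{9}$$

### Proof of (c)

All constants are uniform over the compact set of end states. For $y\in[0,1]$, the function

$$\frac{y-F}h=\frac{yM}{k_{rw}}-\frac{1-y}{k_{rn}}-N_g$$

has negative derivative. Taking $y=F(S_+)$ gives $G'<0$. Taking for $y$ the value at $S$ of the chord of $F$ from $S_-$ to $S_+$ gives $\psi'(S)<k(S)$. Since $a=O(\tau^{-1/2})$, (9) yields $k-\psi'-ad>0$ for large $\tau$.

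By (3) and (9), $\phi\ge|\psi|/C$. Since $\phi\phi'\le\psi$, also $\phi^2\ge-2\int_S^{S_+}\psi$. The function $\psi$ has simple zeros at $S_\pm$ and exactly one zero between them, and it is negative to the right of that zero. The two bounds together give

$$\phi\ge(S-S_-)\chi/C .$$

Since $\rho$ increases, $K'/K\ge1/(C(S-S_-))$. Also $-G'/G\ge1/(C\chi)$. Therefore, for large $\tau$,

$$\frac d{d\xi}\log\frac{\rho G}{K^2}=a-\phi\Big(\frac{2K'}K-\frac{G'}G\Big)\le a-\frac1C<0 .$$

As $H$ and $K$ increase, $R$ decreases. Proposition 3 applies. ∎

### Proof of (b)

All constants are independent of $\tau$. The function $D$ has three zeros in $[S_-,S_+]$. Hence $D,D',D''=O(\delta)$, while $D'''\ge1/C$. It follows that

$$\partial_P^3(\psi/P')=kD'''/(P')^4+O(\delta)>0 .$$

By Lemma 2, $\omega$ is nonincreasing.

We have $|a'|\le Ca$ and $\phi^2\le2\int_{S_-}^S\psi=O(\delta^2)$. At a point where $\omega=1/2$, (3) gives

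$$a^2/4=\dot d-\psi'\le a'\phi/2-\psi'\le C\delta(1+a).$$

Hence $a=O(\sqrt\delta)$ along the whole front. By (9), $k-\psi'-ad>0$.

Next use the identities

$$\phi=\int_S^{S_+}a(1-\omega)\,dS,\qquad \rho\phi=\int_{S_-}^S\rho a\omega\,dS .$$

The monotonicity of $\omega$ gives

$$\beta\ge\max(1-\omega,0)\,\min a,\qquad \vartheta\ge\max(\omega,0)\,k\min(a/k).$$

So $\sigma\ge(1-C\delta)a$. Finally, $\dot H>0$ and $\phi k'/k=O(\delta)\beta$, whence

$$\frac{\dot R}R\le\vartheta\Big(\frac{a+\phi k'/k}\sigma-2\Big)<0 .$$

Proposition 3 applies. ∎

### Proof of (d)

Take $c=\tau=a=1$.

*A limiting problem.* On $[0,L]$ let $d=\frac12+\frac1{\xi+2}$ and $\kappa=d-1$, so that $\dot d=-\frac14+d-d^2$. Solve the last two equations of (6) with $k=0$ and $(p,r)(0)=(1,0)$. Put

$$A_L(\lambda)=\frac{\lambda\,p(L)}{1+\lambda}.$$

Here $\lambda p=\dot s+(\lambda-\kappa)s$, where

$$\ddot s+(1+\lambda)\dot s+s/4=0,\qquad s(0)=1,\quad \dot s(0)=0 .$$

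For $\lambda_0=1+i$, the dominant characteristic root $\nu_1=(-2-i+\sqrt{2+4i})/2$ is not real, and $\nu_1+\lambda_0+\frac12\ne0$. So $A_L(\lambda_0)$ is asymptotic to a nonzero multiple of $e^{\nu_1L}$. We can therefore fix $L$ with $A_L(\lambda_0)=-\theta<0$. The function $A_L$ is not constant, because $A_L(0)=0$.

*The front.* For small $\epsilon$, choose a smooth monotone $k_0(\xi)$ equal to $1$ for $\xi\le L$ and to $\theta^2$ for $\xi\ge L+\epsilon$. Choose a smooth $g(\xi)$, first nondecreasing and then nonincreasing, which equals $-\epsilon^2/2$ outside $(-\epsilon,L+\epsilon)$, equals $\frac14$ on $[0,L]$, and has a spike in $(L,L+\epsilon)$. Let $j$ solve

$$\dot j=-g+j-k_0j^2$$

and equal the positive equilibrium $1+O(\epsilon^2)$ for $\xi\le-\epsilon$.

By the intermediate value theorem, we can adjust the spike so that $j$ equals the negative equilibrium, of size $O(\epsilon^2)$, for $\xi\ge L+\epsilon$. Since $\dot j\le C$, the function $j$ is bounded uniformly in $\epsilon$. Define

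$$k=\epsilon^2k_0,\qquad d=k_0j,\qquad \phi=\exp\int_0^\xi(d-1),\qquad U=\int_{-\infty}^\xi\phi,\qquad f'(U)=1+g/\epsilon^2 .$$

Then $U$ is bounded. As functions of $U$, $k$ and $f'$ are smooth and constant near the ends. The flux $f$ is increasing and convex–concave, with $f'_\pm=\frac12$. Differentiating shows that $D=j\phi/\epsilon^2$, so $\phi d=kD$. Thus $U$ is an undercompressive front.

*The eigenvalue.* Use the variables $(\epsilon m,p,r)$, put $\varrho=\sqrt{\lambda/(1+\lambda)}$, and let $\lambda$ be near $\lambda_0$. The characteristic roots at the ends are $\pm\epsilon\sqrt{k_0}\,\varrho\,(1+o(1))$ and $-1-\lambda+o(1)$. Using $s=\nu m$ and $\lambda r=(\nu-\kappa)s$, we find that as $\epsilon\to0$:

- the unstable line on the left tends to the span of $(1,\varrho,0)$;
- the stable plane on the right tends to $\{\varrho p+\theta\,\epsilon m=0\}$;
- the transfer matrix across $[-\epsilon,L+\epsilon]$ tends to that of the limiting problem, with $\epsilon m$ constant.

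So the analytic function whose zeros are the eigenvalues converges uniformly to $A_L(\lambda)+\theta$. By Hurwitz's theorem there is an eigenvalue near $1+i$. ∎

## 4. Proof of Theorem 2

We work with (2), so $c_1<1$. Fix a compact interval $I_0\subset I$ with $S_\pm,S_T$ in its interior, and extend $\phi$ smoothly to $I_0$. Let $0<\mu<\min\mu_\pm$ and $\mu^2\le\frac12\min_{I_0}k$. Write $\|\cdot\|$ for the $L^2$ norm and $\|g\|_\mu=\|e^{-\mu\xi}g\|$, with corresponding spaces $L^2_\mu$ and $H^1_\mu$.

**Existence of waves (S).** Put $\psi_1=k\,[c_1(S-S_+)-f+f_+]$. In the variable $y=c_1t-z$ the profile equation is $c_1B_{yy}+aB_y=\psi_1(B)$. If $f''_+<0$ and $S_T$ is slightly below $S_+$, then $\psi_1''>0$ and $4c_1|\psi_1'(S_T)|<\min a^2$. The triangle

$$-\frac{\min a}{2c_1}(B-S_T)\le B_y\le0,\qquad B\le S_+,$$

then traps a branch of the unstable manifold of $S_+$. This branch is the required wave.

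**Local theory.** The function $V=S_t$ solves the elliptic equation

$$V-(V_z/k)_z=(aS_z/k)_z-f'S_z .$$

Hence (2) is an ordinary differential equation in $S^T+H^1$ with a locally Lipschitz vector field, and $\|V\|_{H^1}\le C\|S_z\|$. Solutions continue as long as they stay bounded in this space and take values in $I_0$.

Test the elliptic equation with $\varpi^2V$, where $\varpi=\min(J,1+e^{\mu z})$. This gives $\|\varpi V\|+\|\varpi V_z\|\le C\|\varpi S_z\|$, uniformly in the constant $J$. By Gronwall's inequality, the weighted norms used below are finite on bounded time intervals.

### Linear decay

Given $r\in L^2_\mu$, the first two equations of (6) say that $km-\ddot m=\dot r+dr$ and $p=\dot m+r$. By Lax–Milgram they have a unique solution $m,p\in H^1_\mu$. So $\mathcal Kr=km-\kappa p$ is bounded from $L^2_\mu$ to $H^1_\mu$. Put $\mathcal A_0=-\partial_\xi-a$ and $\mathcal A=\mathcal A_0+\mathcal K$, with domain $H^1_\mu$.

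**Lemma 4.** *There is $\gamma>0$ such that $\|e^{t\mathcal A}\|\le Ce^{-2\gamma t}$ on $L^2_\mu$.*

*Proof.* By the Gearhart–Prüss theorem [20], it suffices to show that the resolvent exists and is uniformly bounded in $\operatorname{Re}\lambda\ge0$.

We have $\|e^{t\mathcal A_0}\|\le e^{-\mu t}$. Since $\mathcal K$ maps into the domain of $\mathcal A_0$, it follows that $\|(\lambda-\mathcal A_0)^{-1}\mathcal K\|\le C/|\lambda|$. This handles large $|\lambda|$.

For the remaining $\lambda$, it suffices to invert the differential operator (6) from $H^1_\mu$ to $L^2_\mu$. After conjugation by the weight, its limit matrices are hyperbolic with equal unstable dimensions, by Lemma 1. It is therefore Fredholm of index zero [21].

If $\lambda\ne0$, a kernel element decays at both ends by Lemma 1. It vanishes by spectral stability.

If $\lambda=0$, a kernel element has $s=C_0\phi$ and $m=C_0(U-S_-)$ for some constant $C_0$. Then

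$$\frac d{d\xi}(\rho\phi r)=\rho\phi\,(km-\dot s)=C_0\,\rho\phi\,\big[k(f-f_-)+a\phi\big].$$

The bracket is positive. Also $\rho\phi r\to0$ at both ends, because $r=O(e^{\mu\xi})$ and $\mu<-d_+$. So $C_0=0$ and $r=0$. ∎

### The nonlinear argument

We may take $\delta$ small. Suppose that $\|S-\bar S\|_{H^1}\le\delta$ on $[T,T')$. We will improve this bound to $o(1)$, meaning a quantity that tends to $0$ as $T\to\infty$, uniformly in $T'$. Constants are independent of $T,T',\delta$. We take $\varepsilon$ so small, depending on $T$, that the bounds at time $T$ are those of $S^T$.

**Step 1. Decay of $r$.** Put $\alpha=(1-c_1)/2$. The wave $B$ approaches $S_+$ exponentially as $z-c_1t\to\infty$. So for large $T$ we have $|S-U|\le2\delta$ on $\xi\le\alpha t$.

Write the last two equations of (5) with coefficients evaluated at $U$. On $\xi\le\alpha t$, the errors are at most $C\delta(|m|+|p|+|r|)$. On $\xi>\alpha t$, they are bounded in $L^2+L^\infty$, since $\|S_z\|+\|S_t\|_{H^1}\le C$. Their $L^2_\mu$ norm there is thus $O(e^{-\mu\alpha t})$.

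Solving for $m$ and $p$, we obtain $\|(m,p,p_\xi)\|_\mu\le C\|r\|_\mu+Ce^{-\mu\alpha t}$. In the moving frame,

$$\frac{dr}{dt}=\mathcal Ar+\mathcal N,\qquad \|\mathcal N\|_\mu\le C\delta\|r\|_\mu+Ce^{-\mu\alpha t}.$$

For the datum $S^T$, $r$ vanishes on $\xi\le\alpha T$. Hence $\|r(T)\|_\mu\le Ce^{-\mu\alpha T}$. Take $\gamma<\mu\alpha$. Duhamel's formula and Lemma 4 give

$$\|(m,p,p_\xi,r)\|_\mu\le Ce^{-\gamma t}. \tag{10}$$

**Step 2. The region of the front.** Fix $\alpha_1\in(0,\alpha/2)$ with $\mu\alpha_1\le\gamma/2$. Let $\Omega_t=\{\xi\le\alpha_1t+1\}$. By (10),

$$\|(m,p,p_\xi,r)\|_{L^2(\Omega_t)}\le Ce^{-\gamma t/2}.$$

Let $w=S-U$. Its time derivative in the moving frame is $p-r$, so $\|w\|_\mu\le Ce^{-\gamma T}$.

Also $w_\xi=\tilde\kappa w+r$, where $\tilde\kappa$ is a difference quotient of $\phi$. It is bounded, and $\tilde\kappa\le\kappa_+/2<0$ on $[\xi_1,\alpha t]$ for a fixed large $\xi_1$. Multiplying by $w$ and integrating over $\Omega_t$ gives

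$$\|w\|_{H^1(\Omega_t)}\le C\big(\|w\|_\mu+e^{-\gamma t/2}\big). \tag{11}$$

The difference $S-S_+$ solves an equation of the same form on $[\xi_1,\alpha t]$, and $S_t=p+\phi(S)$. So on the strip $\Sigma_t=\{\alpha_1t\le\xi\le\alpha_1t+1\}$ we have, for some $\eta>0$,

$$\|S-S_+\|_{H^1(\Sigma_t)}+\|S_t\|_{H^1(\Sigma_t)}\le Ce^{-\eta t}. \tag{12}$$

**Step 3. Removing the front.** Put $\tilde S=S_++\Theta\,(S-S_+)$, where $\Theta=\Theta(\xi-\alpha_1t)$. By (12), $\tilde S$ solves (2) with an added source $g_0+\partial_zg_1$. The $g_i$ are supported in $\Sigma_t$, and $\|g_i\|\le Ce^{-\eta t}$. Moreover,

$$S-\bar S=(\tilde S-B)+(1-\Theta)(S-U)-\Theta\,(U-S_+). \tag{13}$$

The last two terms are $o(1)$ in $H^1$. It remains to estimate $\tilde S-B$. By (13), its $H^1$ norm is at most $1$. At time $T$ it is $o(1)$ in $H^1$, and $\|z(\tilde S-B)\|=o(1)$.

**Step 4. Cases (0) and (R).** Put $v=\tilde S-B$ and $\mathcal R=\big((\Pi(B)+B_t)_z/k(B)\big)_z$. We have

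$$\|B_z\|_\infty+\|B_{tz}\|_\infty+\|\mathcal R\|_{L^1}\le C/t .$$

Indeed, $q=f'(B)$ solves the inviscid Burgers equation. Along $z=y+tq(y,0)$, with $\iota=\partial_yq(y,0)$ a multiple of a squared hyperbolic secant,

$$q_z=\frac{\iota}{1+t\iota},\qquad |q_{zz}|+|q_{zzz}|\le\frac{C\iota}{(1+t\iota)^3},\qquad dz=(1+t\iota)\,dy,$$

and the bounds follow. The equation for $v$ is

$$v_t+(f(\tilde S)-f(B))_z=\Big(\frac{v_{tz}+a(\tilde S)v_z}{k(\tilde S)}+O(|v|/t)\Big)_z+\mathcal R+g_0+\partial_zg_1 .$$

Testing with $v_t$ gives $\|v_t\|_{H^1}\le C(\|v_z\|+1/t)$.

Next test with $\zeta=\int_B^{\tilde S}k$, for which $\zeta_z=k(\tilde S)v_z+O(|v|/t)$. Let $\mathcal H=\int_B^{\tilde S}(\tilde S-y)k(y)\,dy\asymp v^2$. Up to a $z$-derivative, $\zeta$ times the left side equals

$$\mathcal H_t+k(B)B_z\big[f(\tilde S)-f(B)-f'(B)v\big].$$

The second term is nonnegative, since $B_z\le0$, $v$ is uniformly small, and $f''<0$ near $[S_+,S_T]$ in case (R).

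Also $|\int\zeta\mathcal R|\le Ct^{-1}\|v\|_\infty\le Ct^{-1}\|v_z\|^{1/2}$. By Young's inequality,

$$\frac d{dt}\int\big(\mathcal H+\tfrac12v_z^2\big)\,dz+\frac1C\|v_z\|^2\le Ct^{-4/3}.$$

Thus $\|v\|_{H^1}=o(1)$. If $T'=\infty$, then $\|v_z\|^2$ and its time derivative are integrable. So $\|v_z\|\to0$ and $\|v\|_\infty\to0$.

**Step 5. Case (S).** Replace $B$ by $B(z-\ell(t),t)$ and put $v=\tilde S-B$. Choose $\ell(T)$ so that $\int v(\cdot,T)=0$, and let

$$(S_+-S_T)\,\frac{d\ell}{dt}=-\int g_0\,dz .$$

Then $\ell=o(1)$ and $d\ell/dt=O(e^{-\eta t})$. Let $N=\int_{-\infty}^zv$. By Hardy's inequality, $\|N(T)\|_{H^2}=o(1)$.

Integrate the equation in $z$ and subtract the profile equation. This gives

$$k(\tilde S)(N_t+c_1v)-v_{tz}=\psi_1(\tilde S)-\psi_1(B)+\big(\Pi(\tilde S)-\Pi(B)\big)_z+g_2, \tag{14}$$

where

$$g_2=k(\tilde S)\Big[\frac{d\ell}{dt}(B-S_T)+\int_{-\infty}^zg_0+g_1\Big]-\frac{d\ell}{dt}B_{zz}.$$

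By the choice of $\ell$, the bracket decays exponentially outside an interval of length $O(t)$. Hence $\|g_2\|\le Ce^{-\eta t/2}$, and $N$ remains in $H^2$.

Testing (14) with $N_t$ gives $\|N_t\|+\|v_t\|\le C(\|v\|+\|g_2\|)$. By (14), $v_{tz}+a(\tilde S)v_z$ then obeys the same bound. Therefore

$$\frac d{dt}\|v_z\|^2+\frac1C\|v_z\|^2\le C\big(\|v\|^2+\|g_2\|^2\big). \tag{15}$$

Now test (14) with $N$. The convection term has a good sign:

$$\int\psi_1'(B)\,vN=-\tfrac12\int\psi_1''(B)B_zN^2\le0 .$$

Replacing $k(\tilde S)$ by $k(B)$ and linearizing $\psi_1$ costs at most $C\|N\|_\infty\|v\|(\|v\|+\|g_2\|)$. Also $(\partial_t+c_1\partial_z)k(B)=O(e^{-\eta t})$. So, as long as $\|N\|_{H^1}$ is small,

$$\frac d{dt}\int\big(k(B)N^2+v^2\big)\,dz+\frac1C\|v\|^2\le Ce^{-\eta t/2}.$$

By continuity, $\|N\|_{H^1}=o(1)$ throughout. By (15), $\|v\|_{H^1}=o(1)$.

If $T'=\infty$, then $\|v\|^2$ and its time derivative are integrable. Hence $\|v\|\to0$, and $\|v_z\|\to0$ by (15). Also $\ell(t)$ converges to some $\ell_1$.

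**Step 6. Conclusion.** By (13), $\|S-\bar S\|_{H^1}=o(1)<\delta/2$. So the solution is global and the estimates hold with $T'=\infty$.

By (10), in the moving frame $S-U$ converges in $L^2_\mu$ at rate $e^{-\gamma t}$, and $r\to0$. The limit of $S$ solves $\dot S=\phi(S)$ and lies within $2\delta$ of $U$. It is therefore a translate $U(\cdot+\ell_0)$.

Estimate (11), applied with this translate, gives exponential convergence in $H^1(\Omega_t)$. Identity (13) for the shifted waves, together with Step 4 or Step 5, gives uniform convergence on the line. ∎

## 5. Proof of Theorem 3

Reflecting $x$ if necessary, take the plus sign, and pass to the moving frame. Primes now denote $d/dx$.

The eigenvalue equation is $\lambda s=(\mathcal Ms)'$, where $\mathcal M=A(\partial^2+a\partial+g)$ and $A=b_1(\bar u)b_2(\bar u)>0$. The coefficients converge exponentially at $\pm\infty$, with $a_\pm>0$ and $g_\pm\ne0$. The positive function $\phi=|\bar u'|$ solves $\mathcal M\phi=0$. Hence

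$$\mathcal M=A(\partial+d)(\partial-\kappa),\qquad \kappa=\phi'/\phi,\quad d=\kappa+a .$$

Since $a_->0$, the left end state is a saddle. So $\kappa\to\kappa_->0$ and $d\to d_->0$ as $x\to-\infty$.

Let $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and, by conjugation, $\operatorname{Im}\lambda\ge0$. The limiting equations $\lambda=A\nu(\nu^2+a\nu+g)$ have no imaginary root. Letting $\lambda\to+\infty$ shows that each has exactly one root $\nu_\pm(\lambda)$ with positive real part. If $s$ is an eigenfunction, then $m=\mathcal Ms/\lambda$ decays at both ends and solves $\lambda m=\mathcal Mm'$.

Put $\rho=\exp\int a$, $w=m'/\phi$ and $y=\rho\phi^2w'$. We obtain the cyclic system

$$m'=e_1w,\qquad w'=e_2y,\qquad y'=e_3\lambda m,$$

with positive coefficients $e_1=\phi$, $e_2=1/(\rho\phi^2)$ and $e_3=\rho\phi/A$. Six quadratic forms then satisfy a cooperative system:

$$\begin{aligned}
q_1&=\operatorname{Re}(w\bar m), & q_1'&=e_2q_2+e_1|w|^2,\\
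q_2&=\operatorname{Re}(y\bar m), & q_2'&=e_1q_3+e_3(\operatorname{Re}\lambda)|m|^2,\\
q_3&=\operatorname{Re}(y\bar w), & q_3'&=e_3q_4+e_2|y|^2,\\
q_4&=\operatorname{Re}(\lambda m\bar w), & q_4'&=e_2q_5+e_1(\operatorname{Re}\lambda)|w|^2,\\
q_5&=\operatorname{Re}(\lambda m\bar y), & q_5'&=e_1q_6+e_3|\lambda m|^2,\\
q_6&=\operatorname{Re}(\lambda w\bar y), & q_6'&=e_3|\lambda|^2q_1+e_2(\operatorname{Re}\lambda)|y|^2 .
\end{aligned}$$

So if all the $q_i$ are positive at one point, they remain positive to its right.

We show that they are positive near $-\infty$. There the arguments of $w/m$, $y/w$ and $\lambda m/y$ tend to

$$\theta_1=\arg\nu_-,\qquad \theta_2=\arg(\nu_--\kappa_-),\qquad \theta_3=\arg(\nu_-+d_-).$$

The root $\nu_-$ is real exactly when $\lambda>0$. In that case $\nu_->\kappa_-$ and $d\nu_-/d\lambda>0$, and all $\theta_i$ vanish. By continuity, when $\operatorname{Im}\lambda>0$ all $\theta_i$ are positive and

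$$\theta_1+\theta_2+\theta_3=\arg\lambda\le\pi/2 .$$

Thus each $\theta_i$, and each sum of two of them, lies in $[0,\pi/2)$. These six angles are the limiting arguments of the six products defining the $q_i$.

Hence all the $q_i$ are positive everywhere. In particular $(|m|^2)'=2e_1q_1>0$, which contradicts decay at $+\infty$.

It remains to treat $\lambda=0$. The roots $\nu_\pm$ continue analytically to $0$ as the simple roots of largest real part. Up to a nonvanishing factor, the Evans function is

$$E(\lambda)=\lim_{x\to+\infty}e^{-\nu_+x}s(x,\lambda),$$

where $s=m'$ is the solution decaying at $-\infty$, normalized by $s(\cdot,0)=\phi$.

*Lax case, $g_+>0$.* Here $\nu_+$ has a simple zero at $\lambda=0$, and $E=\nu_+\lim e^{-\nu_+x}m$. At $\lambda=0$ the limit equals $\int\phi>0$.

*Undercompressive case, $g_+<0$.* Here $\nu_+(0)=-d_+>0>\kappa_+$. Put $r=(\rho\phi)^{-1}\int_{-\infty}^x\rho\phi m/A$, so that $s'-\kappa s=\lambda r$. Then

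$$(\nu_+-\kappa_+)\,E=\lambda\lim_{x\to+\infty}e^{-\nu_+x}r .$$

At $\lambda=0$ the limit is a positive multiple of $\int\rho\phi m/A>0$.

In both cases the zero is simple. ∎

## References

1. K. Mitra, T. Köppl, I. S. Pop, C. J. van Duijn, R. Helmig, *Fronts in two-phase porous flow problems: effects of hysteresis and dynamic capillarity*, arXiv:1906.08134.
2. C. J. van Duijn, L. A. Peletier, I. S. Pop, SIAM J. Math. Anal. 39 (2007).
3. K. Spayd, M. Shearer, SIAM J. Appl. Math. 71 (2011).
4. C. J. van Duijn, Y. Fan, L. A. Peletier, I. S. Pop, Nonlinear Anal. Real World Appl. 14 (2013).
5. C. Cuesta, J. Hulshof, Nonlinear Anal. 52 (2003).
6. D. Jacobs, B. McKinney, M. Shearer, J. Differential Equations 116 (1995).
7. P. Howard, K. Zumbrun, Arch. Ration. Mech. Anal. 155 (2000).
8. J. Dodd, Electron. J. Differential Equations 2007, No. 135.
9. A. P. Chugainova, V. A. Shargatov, Comput. Math. Math. Phys. 56 (2016).
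10. R. L. Pego, Trans. Amer. Math. Soc. 291 (1985).
11. B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, arXiv:2112.04700.
12. G. Chen, N. Eun, M.-J. Kang, Y. Shen, arXiv:2602.22652 and arXiv:2603.09263.
13. Y. Du, T. Yan, Y. Zeng, S. Zhu, arXiv:2611.00595.
14. N. Eun, S. Han, J. Kim, arXiv:2609.20591.
15. R. L. Pego, P. Smereka, M. I. Weinstein, Physica D 67 (1993).
16. F. Merle, L. Vega, Int. Math. Res. Not. 2003, No. 13.
17. R. L. Pego, M. I. Weinstein, Comm. Math. Phys. 164 (1994).
18. A. Matsumura, K. Nishihara, Japan J. Appl. Math. 2 (1985) and 3 (1986).
19. J. Goodman, Arch. Ration. Mech. Anal. 95 (1986).
20. J. Prüss, Trans. Amer. Math. Soc. 284 (1984).
21. K. J. Palmer, J. Differential Equations 55 (1984).
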